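\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-nonumber}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sq}{\operatorname{Sq}}

\title[Transfinite mutations and isoradial percolation]{Transfinite mutations and percolation on isoradial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bond percolation on isoradial graphs using completed and transfinite mutations, where a mutation is a star--triangle move. We show that the canonical model on every isoradial graph with bounded angles has the box-crossing property and is critical. This removes the square-grid hypothesis from a theorem of Grimmett and Manolescu. We then show that every such graph is transfinitely mutation equivalent to a square lattice along any one of its tracks. As a consequence, its one-arm probabilities agree up to constants with those of critical percolation on $\ZZ^2$.
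\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An isoradial graph carries canonical edge weights, which are read off from its embedding in the plane and are compatible with the star--triangle transformation. Since the work of Baxter \cite{Bax} and Kenyon \cite{Ken}, these weights have been expected to be critical whether or not the graph has any symmetry. For the Ising model, Chelkak and Smirnov \cite{CS} proved universality assuming only that the angles of the embedding are bounded away from $0$ and $\pi$.

For percolation, the main result is due to Grimmett and Manolescu \cite{GM}. They prove the box-crossing property, criticality and the universality of arm exponents for graphs which have bounded angles and also satisfy the \emph{square-grid property}. This asks for two bi-infinite families of tracks forming a grid of bounded mesh throughout the graph. It holds for periodic graphs and for Penrose tilings, but it already fails for the lozenge tiling that depicts the corner of a cube. Later work on the random-cluster model (cf.\ \cite{DLM} and \cite{DKKMO}) concerns periodic graphs and deformed square lattices. To the best of our knowledge, the box-crossing property and criticality have remained open for general isoradial graphs with bounded angles. In this paper we prove both.

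The obstacle is that star--triangle moves change neither the tracks of a graph nor the pairs of tracks that cross, so they cannot supply the missing families. Baur and Gratz \cite{BG} met a similar obstacle for triangulations of the infinity-gon, where finitely many flips cannot move a fountain. Their remedy is to complete a triangulation by curves running to infinity and to compose infinitely many completed mutations, asking only for arcs to stabilise one at a time (cf.\ also \cite{CF} and \cite{FP}). Our completions of tracks resemble theirs, and we borrow their terminology and, in the last section, their idea of stabilisation, although we use no theorem from \cite{BG}.

We first complete a region bounded by four tracks with copies of two of its sides. Mutating these copies into the region opens a corridor of square grids from one side to the other, however disordered the region was. This leads to our main result.

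\begin{thm-nonumber}[Theorems~\ref{T:box} and~\ref{T:critical}]
Canonical percolation on an isoradial graph with all angles in $[\eps,\pi-\eps]$ has the box-crossing property, with constants depending only on $\eps$. It is critical: there is no infinite cluster, raising all edge probabilities by a fixed amount creates one, and lowering them gives exponential decay.
\end{thm-nonumber}

Next we complete larger and larger discs of the graph, and push the completions to infinity. The first theorem ensures that they leave no trace in the limit.

\begin{thm-nonumber}[Theorems~\ref{T:transfinite} and~\ref{T:law}]
An isoradial graph with bounded angles is transfinitely mutation equivalent to a square lattice along each of its tracks. The joint law of the connections between the vertices along a track depends only on the rhombi of that track and their colouring.
\end{thm-nonumber}

Finally, we apply this along several tracks in turn.

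\begin{thm-nonumber}[Theorem~\ref{T:arms}]
The one-arm probabilities of an isoradial graph with bounded angles agree, up to constant factors, with those of critical bond percolation on $\ZZ^2$.
\end{thm-nonumber}

From \cite{GM} we use the box-crossing property for square lattices. The device of fixing one track while exchanging the others is also theirs, and Theorem~\ref{T:law} is a form of the locality predicted by Baxter \cite{Bax}. Finite patches of rhombic tilings were completed in a related way by de Tili\`ere \cite{dT}. We do not treat unbounded angles, polychromatic arm events or the random-cluster model.

\section{Isoradial graphs}

Throughout, we fix $\eps\in(0,\pi/2)$. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $\eps$ and on any parameters displayed. We write $B(z,r)$ for the disc with centre $z$ and radius $r$.

\begin{defi}
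Consider an edge-to-edge tiling of the plane by rhombi of side $1$, and colour its vertices black and white so that neighbours have different colours. The associated \emph{isoradial graph} $G$ consists of the black vertices and the diagonals joining them. We call $G$ \emph{bounded} if all angles of all rhombi lie in $[\eps,\pi-\eps]$.
\end{defi}

Exchanging the colours gives the dual graph, which is bounded if $G$ is.

\subsection{Tracks}

In each rhombus, join the midpoints of opposite sides. These segments link up to form curves, called \emph{tracks}, and the centre of each rhombus is a \emph{crossing} of two tracks (cf.\ \cite{KS}). The components of the complement of the tracks are the \emph{faces}. Each face contains one vertex of the tiling, lies within distance $1$ of it, and inherits its colour.

The sides of the tiling met by a track $t$ are all parallel. Given an orientation of $t$, its \emph{direction} $u_t$ is the unit normal to these sides that points forward. If $G$ is bounded, then
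\begin{equation}\label{E:advance}
\text{$\langle\,\cdot\,,u_t\rangle$ increases along $t$ at rate at least $\sin\eps$.}
\end{equation}
At a crossing, each of the four adjacent faces lies between two outgoing branches. The \emph{angle} of the face is the angle between the directions of these branches.

\begin{lem}\label{L:tracks}
Let $G$ be bounded.
\begin{enumerate}
\item The sign of a crossing of oriented tracks $t,t'$ is the sign of $\det(u_t,u_{t'})$. The angle of a face at a crossing is $\pi$ minus the angle of the rhombus at the vertex in that face.
\item Two tracks cross at most once.
\item A disc of radius $r\geq1$ meets at most $Cr$ tracks.
\item Two points in faces that are separated by exactly $k$ tracks are at distance at most $k+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is read off from a single rhombus. By \eqref{E:advance} each track $t'$ separates the plane, so successive crossings of $t$ with $t'$ have opposite signs. Hence (2) follows from (1).

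A track meeting a disc meets its boundary. The rhombi have diameter at most $2$ and area at least $\sin\eps$, so this boundary meets at most $Cr$ of them. This shows (3).

For (4), join the two vertices by a path along sides of rhombi. The sides dual to one track contribute the same unit vector with alternating signs. So only the separating tracks contribute to the displacement, and each contributes a unit vector.
\end{proof}

\begin{defi}
We call $G$ a \emph{square lattice} if its tracks form two families ordered like $\ZZ$, the \emph{rows} and the \emph{columns}, such that each row crosses each column and there are no other crossings.
\end{defi}

The directions of the rows and columns may be prescribed freely, provided that the angle from each row to each column lies in $[\eps,\pi-\eps]$. The resulting square lattice is bounded \cite{GM}.

\begin{exmp}
Project the boundary of the positive octant of $\ZZ^3$ along the vector $(1,1,1)$. This gives a tiling by lozenges whose tracks form three one-sided infinite sequences. Two tracks are disjoint exactly when they belong to the same sequence. There is thus no family of disjoint tracks ordered like $\ZZ$, and the square-grid property fails.
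\end{exmp}

\subsection{Canonical percolation}

For $\theta\in(0,\pi)$ define $p(\theta)$ by
\[
\frac{p(\theta)}{1-p(\theta)}=\frac{\sin((\pi-\theta)/3)}{\sin(\theta/3)}.
\]
In \emph{canonical percolation} $\PP_G$, the crossings are independently \emph{open} with probability $p(\theta)$, where $\theta$ is the angle of the black faces at the crossing. Otherwise they are \emph{closed}. An edge of $G$ is open if the crossing at its midpoint is. Since $p(\pi-\theta)=1-p(\theta)$, the model is symmetric under exchanging the colours.

A \emph{black path} is a path in the union of the black faces and the open crossings. A \emph{white path} is a path in the union of the white faces and the closed crossings. Open paths of $G$ are black, and every black path stays within distance $1$ of an open path. It therefore suffices to work with black paths.

We take base points, circles and Euclidean rectangles in general position with respect to the tracks. We use planar duality: a rectangle has either a black path between its left and right sides or a white path between its top and bottom sides, but not both. We also use Harris' inequality, which says that increasing events are positively correlated.

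\begin{theorem}[{Grimmett--Manolescu \cite{GM}}]\label{T:GM}
There is an $n_0=n_0(\eps)$ with the following property. Let $G$ be a bounded square lattice, $\rho\geq1$ and $n\geq n_0$. Then any rectangle of size $\rho n\times n$, in any position, is crossed lengthwise by a black path with probability at least $c(\rho)$.
\end{theorem}

\section{Mutations of diagrams}

Our completions will not be parts of bounded graphs, so we need a more flexible notion.

\begin{defi}\label{D:diagram}
A \emph{diagram} consists of a closed disc, finitely many simple arcs in it, called \emph{chords}, and a proper black and white colouring of the resulting faces. The chords have distinct endpoints on the boundary and meet only in transverse double crossings. Each oriented chord $t$ has a unit vector $u_t$, its \emph{direction}, which changes sign with the orientation. We require that the sign of each crossing of $t$ and $t'$ is the sign of $\det(u_t,u_{t'})$.
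\end{defi}

The restriction of $G$ to a topological disc is a diagram. Angles, canonical percolation and black paths are defined for diagrams as before. The endpoints of the chords cut the boundary into black and white arcs. The \emph{boundary partition} records which black arcs are joined by black paths.

\begin{rmq}\label{R:redraw}
As in Lemma~\ref{L:tracks}, two chords cross at most once. Whether they cross, and with which sign, is thus determined by their endpoints. We may therefore \emph{redraw} a diagram. That is, we may replace the chords by any arcs in general position that have the same endpoints and pairwise cross at most once, keeping the directions and the colours on the boundary. The result is again a diagram.
\end{rmq}

\begin{defi}
A \emph{mutation} of a diagram moves one side of a triangular face across the opposite crossing.
\end{defi}

\begin{lem}\label{L:invariance}
Any redrawing of a diagram is obtained, up to isotopy, by finitely many mutations. It has the same law of the boundary partition as the original diagram.
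\end{lem}

\begin{proof}
The first statement is the classical theorem that two systems of arcs in a disc, which have the same endpoints and pairwise cross at most once, are related by triangle moves (cf.\ \cite{CGV} and \cite{CIM}).

Consider one mutation, and orient the sides of the triangle anticlockwise. By the sign rule, the three turning angles between their directions lie in $(0,\pi)$. Their sum is a multiple of $2\pi$, so it equals $2\pi$. Hence the angles $\theta_1,\theta_2,\theta_3$ of the triangle sum to $\pi$.

When the triangle is black, its crossings form a star with edge probabilities $p(\theta_i)$ on the three surrounding black faces. When it is white, they form a triangle on these faces with edge probabilities $q_i=1-p(\theta_i)$. The mutation exchanges these two cases. Since $\theta_1+\theta_2+\theta_3=\pi$, we have
\[
q_1+q_2+q_3-q_1q_2q_3=1.
\]
This is the star--triangle relation, under which the star and the triangle induce the same random partition of the three faces \cite[Section~5]{GM}. All other crossings are unaffected.
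\end{proof}

\begin{defi}
A \emph{grid} of length $a$ and width $b$ is a diagram in a rectangle consisting of $a$ vertical and $b$ horizontal chords, with all angles in $[\eps,\pi-\eps]$.
\end{defi}

\begin{lem}\label{L:grid}
If $1\leq a\leq\lambda b$, then a grid of length $a$ and width $b$ has a black path from left to right with probability at least $c(\lambda)$.
\end{lem}

\begin{proof}
Opening all crossings on one horizontal chord produces such a path. This settles the case where $b$ is below any given constant, so assume that $b$ is large.

Extend the grid to a bounded square lattice by repeating its outermost directions. By Lemma~\ref{L:tracks}(3), a white path from the top to the bottom of the grid has diameter at least $c_1b$, where $c_1=c_1(\eps)>0$. It also meets the middle row of faces. By Lemma~\ref{L:tracks}(4), this row can be covered by $C(\lambda)$ discs of radius $s=c_1b/20$.

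Apply Theorem~\ref{T:GM} to four rectangles around each disc. With probability at least $c$, the disc is surrounded by a black circuit inside the concentric disc of radius $5s$. By Harris' inequality, this happens for all the discs with probability at least $c(\lambda)$. In that case there is no white path from top to bottom, and duality gives the claim.
\end{proof}

\section{Completed mutations}

Mutations alone need not produce the grids we require. In this section we add chords first.

\begin{defi}
A \emph{completion} of a diagram $D$ is a diagram whose restriction to some smaller disc is $D$. A \emph{completed mutation} is a completion followed by finitely many mutations.
\end{defi}

\begin{defi}
A \emph{quadrilateral} in $G$ is a Jordan domain bounded by arcs of four tracks. We call its sides $L,T,R,B$, for left, top, right and bottom, and we regard it as the diagram formed by the tracks in its interior. A chord is \emph{horizontal} if it joins $L$ to $R$, and \emph{vertical} if it joins $T$ to $B$.
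\end{defi}

By Lemma~\ref{L:tracks}(2), no chord has both endpoints on the same side. Every other chord therefore has one of the types $LT$, $LB$, $RT$, $RB$, according to the sides it joins.

The following lemma is the sorting procedure known as stooge sort.

\begin{lem}\label{L:sort}
Let $n\geq3$ and $k=\lfloor n/3\rfloor$. Any list of $n$ distinct numbers is sorted by sorting its first $n-k$ entries, then its last $n-k$ entries, and then its first $n-k$ entries again. This can be done by adjacent transpositions, with each pair exchanged at most once.
\end{lem}

\begin{proof}
Since $n-2k\geq k$, after the first step the $k$ largest entries all lie in the last $n-k$ positions. The second step puts them in their final positions, and the third step sorts the rest. Each step can be carried out by exchanging adjacent entries that are out of order, and no such pair is exchanged again.
\end{proof}

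\begin{prop}\label{P:quadrilateral}
Let $Q$ be a quadrilateral in a bounded graph, and let $\delta>0$. Assume that $Q$ has at most $N$ chords, of which $h\geq\max(3,\delta N)$ are horizontal. Then $Q$ has a black path from $L$ to $R$ with probability at least $c(\delta)$.
\end{prop}

\begin{proof}
\emph{Step 1: the completion.} Attach a strip to $Q$ along $L$, and extend all chords ending on $L$ straight across it. In this strip draw $4N$ disjoint chords from top to bottom, each with the direction of the track containing $L$. We call them \emph{markers}. Every chord ending on $L$ crosses this track in $G$. So the sign rule holds at the new crossings, and their angles lie in $[\eps,\pi-\eps]$. Do the same along $R$, and call the resulting diagram $Q^+$.

A black path from left to right in $Q^+$ contains one in $Q$. By Lemma~\ref{L:invariance}, it thus suffices to bound the crossing probability from below in some redrawing of $Q^+$.

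\emph{Step 2: the mutation.} We redraw $Q^+$ in a rectangle divided into a left, a middle and a right slab. The endpoints of the left and right markers lie on the left and right slabs respectively. All other endpoints on the top and bottom lie on the middle slab.

The $n\geq h$ chords ending on $L$ run through the left slab as wires. There we permute them into the following order, from top to bottom:
\begin{itemize}
\item the chords of type $LT$, in their order on $L$;
\item the horizontal chords, in their order on $R$;
\item the chords of type $LB$, in their order on $L$.
\end{itemize}
We do this in the three steps of Lemma~\ref{L:sort}, with $k=\lfloor n/3\rfloor$. We divide the left markers into four groups $M_0,\dots,M_3$ of size $N$ and place them before, between and after the three steps, cf.\ Figure~\ref{F:slab}. Each marker runs straight across all $n$ wires.

The right slab is drawn in the mirror image fashion, with groups $M_0',\dots,M_3'$ counted from the right. On its left side the wires are thus those of type $RT$, the horizontal chords, and those of type $RB$, each class in its order on $R$.

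In the middle slab, the horizontal chords run straight through a central band. The vertical chords run straight across this band, in their order on $B$. In the rectangle above the band, we join the chords of types $LT$ and $RT$ and the vertical chords to their endpoints on $T$ by straight segments. We treat the rectangle below the band in the same way.

We check that any two chords cross at most once.
\begin{itemize}
\item A marker crosses each wire of its slab once, and crosses nothing else.
\item A horizontal and a vertical chord cross only in the band.
\item Two horizontal chords can cross only in the left slab. So can two chords of different types that both end on $L$.
\item Two chords of different types that both end on $R$ can cross only in the right slab.
\item Two chords that both end on $T$ can cross only above the band.
\item Two chords that both end on $B$, and are not both vertical, can cross only below the band.
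\item The pairs of types $(LT,RB)$ and $(LB,RT)$ do not meet.
\end{itemize}
In each case there is at most one crossing in the region named. After a small perturbation to remove triple points, we have a redrawing of $Q^+$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.8]
\fill[gray!40] (2,1) rectangle (3,3);
\fill[gray!40] (5,0) rectangle (6,2);
\fill[gray!40] (8,1) rectangle (9,3);
\foreach \x/\i in {0/0,3/1,6/2,9/3}{
  \draw (\x,0) rectangle (\x+2,3);
  \node at (\x+1,3.35) {$M_{\i}$};}
\draw[very thick] (0,.5)--(5,.5);
\draw[very thick] (3,2.5)--(8,2.5);
\draw[very thick] (6,.5)--(11,.5);
\draw[very thick,->] (9,1.6)--(12.5,1.6);
\draw[very thick] (4,0)--(4,3);
\draw[very thick] (7,0)--(7,3);
\draw[very thick] (10,0)--(10,3);
\end{tikzpicture}
\end{center}
\caption{The left slab. The three sorting steps are shaded, and the thick lines are the black paths of Step 3.}\label{F:slab}
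\end{figure}

\emph{Step 3: the crossing.} The first and third sorting steps leave the bottom $k$ wires untouched, and the second leaves the top $k$ wires untouched. So the redrawn diagram contains the following grids:
\begin{enumerate}
\item the bottom $k$ wires with $M_0\cup M_1$, the top $k$ wires with $M_1\cup M_2$, and the bottom $k$ wires with $M_2\cup M_3$;
\item all $n$ wires with $M_i$, for $i=1,2,3$;
\item the analogues of (1) and (2) in the right slab;
\item the horizontal chords with $M_3$, the vertical chords and $M_3'$.
\end{enumerate}
Their angles lie in $[\eps,\pi-\eps]$, by Step 1 and because every horizontal chord crosses every vertical chord in $G$.

We ask for a black path from top to bottom in the six grids of kind (2), and from left to right in the other seven. Each path has to cross at most $3N$ chords, in a grid of width at least $\lfloor h/3\rfloor\geq\delta N/5$. By Lemma~\ref{L:grid} and Harris' inequality, all thirteen paths exist with probability at least $c(\delta)$. The path from top to bottom in $M_i$ or $M_i'$ meets both paths that run through this group from left to right. Hence their union joins the left side of the diagram to the right side.
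\end{proof}

\section{Box crossings and criticality}

We now surround a disc by boundedly many quadrilaterals to which Proposition~\ref{P:quadrilateral} applies.

\begin{prop}\label{P:annulus}
There are constants $c_0,C_0>0$ such that for every bounded $G$, every point $z$ and every $r\geq1$, with probability at least $c_0$ no white path joins $B(z,r)$ to the complement of $B(z,C_0r)$.
\end{prop}

\begin{proof}
Set $K=\lceil2\pi/\eps\rceil$. Divide the directions modulo $\pi$ into $K$ intervals of length at most $\eps/2$, and divide the tracks into $K$ families accordingly. Tracks in one family are disjoint, by Lemma~\ref{L:tracks}(1). By \eqref{E:advance} they are graphs of functions over a common axis, and we orient them along it. They are therefore linearly ordered.

Each family splits into the tracks on either side of $z$. This gives $2K$ \emph{lists} $t_1,t_2,\dots$, finite or infinite, in which $t_i$ separates $z$ from $t_j$ whenever $i<j$.

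By Lemma~\ref{L:tracks}(3), there is an integer $m$ with $20K^2\leq m\leq Cr$ such that at most $m$ tracks meet $B(z,r)$. Then $t_j$ avoids $B(z,r)$ for all $j>m$. We call the track $t_{2m+1}$ of a list, if it exists, a \emph{fence}. Let $P$ be the set of points lying strictly on the same side as $z$ of every fence. At most $4Km$ tracks separate a point of $P$ from $z$. By Lemma~\ref{L:tracks}(4), the closure of $P$ lies in $B(z,4Km+3)$. We choose $C_0$ such that $4Km+3\leq C_0r$.

Call a list \emph{active} if its tracks $t_{m+1},\dots,t_{2m}$ exist and all meet $P$. Fix an active list. Each of these $m$ tracks crosses each fence at most once. So it meets $P$ in a single bounded arc, which starts on one fence and ends on another. There are at most $2K$ fences. Hence at least $m/(4K^2)$ of the arcs start on the same fence $b$ and end on the same fence $b'$. Let $a$ and $a'$ be the first and the last of these tracks in the list.

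The fences $b$ and $b'$ each cross the strip between $a$ and $a'$ once. They meet $a$ and $a'$ in the same order, so they cross each other an even number of times in this strip. By Lemma~\ref{L:tracks}(2) they do not cross there. They thus cut out a quadrilateral $Q$, with left and right sides on $b$ and $b'$. It contains the part of $P$ between $a$ and $a'$.

The corners of $Q$ lie in $B(z,4Km+3)$. By \eqref{E:advance} its sides have length at most $Cm$, and so $Q$ has at most $Cm$ chords. The number of horizontal chords is at least
\[
\frac{m}{4K^2}-2\geq\max\Bigl(3,\frac{m}{8K^2}\Bigr).
\]
By Proposition~\ref{P:quadrilateral} and Harris' inequality, with probability at least some $c_0$ the quadrilaterals of all active lists have black paths from left to right.

Assume that this happens, and that a white path joins $B(z,r)$ to the complement of $B(z,C_0r)$. Stop it when it first hits a fence. Before that time it crosses the tracks $t_{m+1},\dots,t_{2m}$ in the list of this fence, and it does so inside $P$. So this list is active, and the white path crosses its quadrilateral from $a$ to $a'$. This contradicts the existence of the black path from $b$ to $b'$.
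\end{proof}

\begin{theorem}\label{T:box}
There is an $n_0=n_0(\eps)$ with the following property. Let $G$ be any bounded isoradial graph, $\rho\geq1$ and $n\geq n_0$. Then any rectangle of size $\rho n\times n$, in any position, is crossed lengthwise by a black path with probability at least $c(\rho)$. The same holds for white paths.
\end{theorem}

\begin{proof}
Set $r=n/(4C_0)$ and $n_0=4C_0$. Cover the long axis of the rectangle by $C(\rho)$ discs $B(z,r)$ centred on it. A white path between the long sides meets one of these discs and leaves the corresponding disc $B(z,C_0r)$. By Proposition~\ref{P:annulus} and Harris' inequality, with probability at least $c(\rho)$ there is no such path. Duality gives the black crossing, and exchanging the colours gives the white one.
\end{proof}

\begin{notation}
For $r<R$ we write $\pi_G(z;r,R)$ for the probability that a black path joins $B(z,r)$ to the complement of $B(z,R)$. For $r\geq R$ we set $\pi_G(z;r,R)=1$. For $\nu\in\mathbb{R}$, we write $\PP_G^\nu$ for the model in which $\nu$ is added to the probability of each crossing being open, truncating at $0$ and $1$.
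\end{notation}

Criticality follows from box crossings by a standard argument, which we include since $G$ has no symmetry. We use the influence inequality (cf.\ \cite{BKKKL} and \cite[Chapter~4]{Gri}). Let $A$ be an increasing event in finitely many independent bits, and let $I_x$ be the probability that the bit $x$ is pivotal for $A$. Then, for an absolute constant $c>0$,
\begin{equation}\label{E:influence}
\sum_xI_x\geq c\,\PP(A)(1-\PP(A))\log\frac1{2\max_xI_x}.
\end{equation}

\begin{theorem}\label{T:critical}
Let $G$ be a bounded isoradial graph.
\begin{enumerate}
\item We have $\pi_G(z;r,R)\leq C(r/R)^c$ for $1\leq r\leq R$. In particular, $\PP_G$-almost surely there is no infinite open cluster.
\item For $\nu>0$, there is $\PP_G^\nu$-almost surely an infinite open cluster.
\item For $\nu<0$, the $\PP_G^\nu$-probability that the cluster of a given vertex reaches distance $R$ is at most $C(\nu)e^{-c(\nu)R}$.
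\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition~\ref{P:annulus}, with the colours exchanged, to disjoint concentric annuli. The corresponding events are independent.

Let $\nu>0$. By monotonicity we may assume that $\nu$ is so small that no truncation occurs. Let $f(s)$ be the $\PP_G^s$-probability of a lengthwise black crossing of a given $3n\times n$ rectangle, for $s\in[0,\nu]$. If a crossing $x$ is pivotal for this event, then a white path joins $B(x,1)$ to the complement of $B(x,n/3)$. By (1) for white paths and monotonicity in $s$, this has probability at most $Cn^{-c}$. Russo's formula and \eqref{E:influence} give
\[
f'\geq c\,f(1-f)\log n
\]
for large $n$. Since $f(0)\geq c$ by Theorem~\ref{T:box}, we obtain $f(\nu)\to1$ as $n\to\infty$, uniformly in the position of the rectangle.

Tile the plane by squares of side $n$. Call a square \emph{bad} if a white path joins it to the outside of the concentric square of side $3n$. Four black crossings of $3n\times n$ rectangles prevent this. So the $\PP_G^\nu$-probability of being bad is uniformly small for large $n$, and these events have a bounded range of dependence. A white path of diameter greater than $5n$ visits only bad squares. Fixing $n$ large and counting paths of squares, we see that the diameters of white clusters have uniformly exponential tails under $\PP_G^\nu$. Exchanging the colours gives (3).

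By the Borel--Cantelli lemma, these tails also imply that almost surely some disc is not surrounded by any white circuit. This disc meets an infinite black cluster, which shows (2).
\end{proof}

\section{Transfinite mutations}

We now use completions of unbounded size. Throughout this section, $a$ is a track of a bounded graph $G$.

\begin{defi}
A sequence of diagrams $D_k$, each with a distinguished chord, \emph{stabilises} to $(G,a)$ if for every disc in $G$ that meets $a$, and all large $k$, the diagram $D_k$ is a completion of this disc, with the distinguished chord extending $a$.

Let $G$ and $G'$ have the same coloured rhombi along $a$. We call them \emph{transfinitely mutation equivalent along $a$} if there are sequences $D_k$ and $D_k'$ stabilising to $(G,a)$ and $(G',a)$, such that $D_k'$ is obtained from $D_k$ by mutations that leave $a$ and its crossings untouched.
\end{defi}

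\begin{notation}
We write $\Sq(G,a)$ for the square lattice whose rows all have the direction of $a$, and whose columns have the directions of the tracks crossing $a$, in their order along $a$. It is bounded. We identify one of its rows with $a$, and colour it accordingly.
\end{notation}

\begin{theorem}\label{T:transfinite}
The graphs $G$ and $\Sq(G,a)$ are transfinitely mutation equivalent along $a$.
\end{theorem}

\begin{proof}
Fix a point $o$ on $a$ and an integer $k\geq1$. Choose $k'>k+2k/\sin\eps$, and keep only the tracks that meet $B(o,k)$. Follow such a track $t$ forward from a point of $B(o,k)$ until it first reaches the boundary of $B(o,k')$, say at $y$. By \eqref{E:advance} we have $\langle y-o,u_t\rangle>k$. So $t$ does not return to $B(o,k)$, and the ray from $y$ in direction $u_t$ stays outside $B(o,k')$. Replace the rest of $t$ by this ray, and do the same at the other end of $t$.

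On each side of $a$, add $k$ straight lines with the direction of $a$. We take them so far away that they avoid $B(o,k')$ and all rays parallel to them. Perturb the curves slightly to remove triple points, and restrict to a disc containing all crossings. This gives a diagram $D_k$. Indeed, the sign rule holds inside $B(o,k')$ because it holds in $G$, and outside because the curves there are straight. The diagram $D_k$ is a completion of $B(o,k)$, so the sequence $(D_k)$ stabilises to $(G,a)$.

Call the chords parallel to $a$ \emph{rows}, and the others \emph{columns}. Rows are pairwise disjoint. The ends of a row and a column alternate at infinity, so every row crosses every column. Consider the part of $D_k$ on one side of $a$. Each column joins $a$ to the outer boundary and crosses all rows on this side, of which there are at least $k$.

We redraw this part. Starting from $a$, let the columns first cross all the rows while keeping their order on $a$. Beyond the last row, join them to their endpoints so that any two cross at most once. We do the same on the other side of $a$, and call the result $D_k'$. By Lemma~\ref{L:invariance}, applied to each side, $D_k'$ is obtained from $D_k$ by mutations that leave $a$ untouched.

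The component of $a\cap B(o,k)$ containing $o$ has the same crossings in $D_k'$ as in $G$. There are at least $k-1$ of them on each side of $o$. Their columns, together with $a$ and the nearest $k$ rows on each side, form a grid in $D_k'$ which agrees with $\Sq(G,a)$. Hence $(D_k')$ stabilises to $(\Sq(G,a),a)$.
\end{proof}

The crossings cut $a$ into segments, which we number by $\ZZ$. Let $F_i$ be the black face adjacent to the $i$-th segment.

\begin{theorem}\label{T:law}
The partition of $(F_i)_{i\in\ZZ}$ into black clusters has the same law in $G$ as in $\Sq(G,a)$.
\end{theorem}

\begin{proof}
It suffices to consider a finite set $\mathcal{F}$ of these faces. In $D_k$, their partition is determined by three independent objects: the states of the crossings on $a$, and the boundary partitions of the two sides of $a$. By Lemma~\ref{L:invariance}, it has the same law in $D_k$ and in $D_k'$.

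Couple $D_k$ and $G$ so that they agree in $B(o,k)$. The two partitions of $\mathcal{F}$ then coincide unless a black path in $G$ joins $\mathcal{F}$ to the boundary of this disc. By Theorem~\ref{T:critical}(1), the probability of this tends to $0$. So the law in $D_k$ converges to the law in $G$. Likewise, the law in $D_k'$ converges to the law in $\Sq(G,a)$.
\end{proof}

To compare one-arm probabilities, we express them in terms of the faces $F_i$. Let $\eta_{G,a}(r,R)$ be the probability that a black path joins some $F_i$ with $|i|\leq r$ to some $F_j$ with $|j|\geq R$. We write $\asymp$ for equality up to factors that depend only on $\eps$.

\begin{lem}\label{L:extend}
Let $G$ be bounded.
\begin{enumerate}
\item For $\lambda\geq1$ and $R\geq r\geq C(\lambda)$ we have $\pi_G(z;r/\lambda,\lambda R)\geq c(\lambda)\,\pi_G(z;r,R)$.
\item If the segment of $a$ numbered $0$ lies within distance $2$ of $z$, then $\eta_{G,a}(r,R)\asymp\pi_G(z;r,R)$ for $R\geq r\geq C$.
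\end{enumerate}
\end{lem}

\begin{proof}
Write $A(s,s')$ for the annulus with centre $z$ and radii $s<s'$. By Theorem~\ref{T:box} and Harris' inequality, a sufficiently large annulus with a given ratio $s'/s$ has a black circuit with probability bounded below. The same holds for a black radial crossing. This proves (1) for $R\leq4r$.

For $R>4r$, we ask for a radial crossing of $A(r,R)$, circuits in $A(r,2r)$ and $A(R/2,R)$, and radial crossings of $A(r/\lambda,2r)$ and $A(R/2,\lambda R)$. Their union crosses $A(r/\lambda,\lambda R)$, so (1) follows from Harris' inequality.

By \eqref{E:advance}, the points of $F_i$ are at distance between $|i|\sin\eps-C$ and $|i|+C$ from $z$. Hence, for a large $\lambda=\lambda(\eps)$, we have
\[
\eta_{G,a}(r,R)\leq\pi_G(z;\lambda r,R/\lambda).
\]
Conversely, a black circuit around $z$ meets $a$, and so passes through some $F_i$. Circuits in $A(r/\lambda,2r/\lambda)$ and $A(\lambda R,2\lambda R)$, joined by a radial crossing, thus give
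\[
\eta_{G,a}(r,R)\geq c\,\pi_G(z;r/\lambda,2\lambda R).
\]
Now (2) follows from (1), and from the lower bound on radial crossings when $R\leq\lambda^2r$.
\end{proof}

Let $\pi_\square(r,R)$ denote the one-arm probability for the tiling by unit squares, that is, for bond percolation with parameter $1/2$ on a copy of $\ZZ^2$. By Lemma~\ref{L:extend}(1), moving the base point by a bounded distance changes one-arm probabilities by at most a bounded factor.

\begin{theorem}\label{T:arms}
There is an $r_0=r_0(\eps)$ such that for every bounded isoradial graph $G$, every point $z$ and all $R\geq r\geq r_0$ we have
\[
\pi_G(z;r,R)\asymp\pi_\square(r,R).
\]
In particular, if the one-arm exponent exists for one such graph, then it exists for all of them and has the same value.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:law} and Lemma~\ref{L:extend}(2), passing from a bounded graph $G$ to $\Sq(G,a)$, for a track $a$ next to the base point, changes the one-arm probabilities by at most a bounded factor. We connect $G$ to the tiling by unit squares in four such steps, one of them taken in reverse.

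Let $a$ be a track within distance $1$ of $z$, and set $G_1=\Sq(G,a)$. Let $b$ be a column of $G_1$ next to the base point, and set $G_2=\Sq(G_1,b)$. All tracks of $G_2$ have the direction of $a$ or the direction of $b$.

Let $G_3$ be the square lattice whose columns all have the direction of $b$, in which one row $a_0$ has the direction of $a$, and all other rows are perpendicular to $b$. It is bounded. Up to translation we have $\Sq(G_3,a_0)=G_2$. If $a_1$ is a row adjacent to $a_0$, then $\Sq(G_3,a_1)$ is the tiling by unit squares. This proves the claim.
\end{proof}

\end{document}
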